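\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Leb}{Leb}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[A relation for almost every pair of interval exchanges]{A short proof
that almost every pair of interval exchange transformations satisfies a
relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
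We give a short proof of Gou\"ezel's theorem that almost every pair of
interval exchange transformations satisfies a nontrivial relation. The proof
needs no diophantine condition. It also shows that almost every irreducible
interval exchange transformation lies in no nonabelian free group of such
maps.
\end{abstract}

\maketitle

\section{Introduction}

Much is known about the dynamics of one typical interval exchange
transformation, thanks to Masur and Veech~\cite{masur, veech_gauss,
veech_metric}. Far less is known about the groups that several of them
generate, and Katok's question whether such a group can be free of rank $2$
remains open. Freeness has been ruled out for several families.
Novak~\cite{novak} did so when one generator acts by rotations on finitely
many invariant intervals. Juschenko, Matte Bon, Monod and de la
Salle~\cite{jmms} proved amenability when the translation amounts span a
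subgroup of $\R/\Z$ of rank at most $2$. Dahmani, Fujiwara and
Guirardel~\cite{dfg} found a relation for an open dense set of pairs, under an
assumption on the permutations. Recently, Gou\"ezel~\cite{gouezel} found a
relation for Lebesgue almost every pair. This note gives a simpler proof of
his theorem.

We first fix the notation. For a permutation $\pi$ of $\{1,\dotsc,d\}$, let
$\Delta_\pi$ be the simplex of vectors $\lambda\in\R^d$ with positive entries
adding up to $1$. Given $\lambda\in\Delta_\pi$, cut $[0,1)$ from left to right
into intervals $I_1,\dotsc,I_d$ of the form $[s,s')$, with lengths
$\lambda_1,\dotsc,\lambda_d$. The interval exchange transformation
$f_{\pi,\lambda}$ is the bijection of $[0,1)$ that rearranges these intervals
by translations, putting $I_i$ in position $\pi(i)$. The permutation $\pi$ is
\emph{irreducible} if it preserves none of the sets $\{1,\dotsc,k\}$ with
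$0<k<d$. Let $F_2$ be the free group on $a,b$. For $w\in F_2$, the map
$w(f,g)$ is obtained by substituting $f$ for $a$ and $g$ for $b$. Our
commutators are $[u,v]=u^{-1}v^{-1}uv$.

\begin{thm}[Gou\"ezel]
\label{thm:main}
Let $d,e\geq 1$, and let $\pi$ and $\sigma$ be arbitrary permutations of
$\{1,\dotsc,d\}$ and $\{1,\dotsc,e\}$. For Lebesgue almost every
$(\lambda,\mu)\in\Delta_\pi\times\Delta_\sigma$, some nontrivial word
$w\in F_2$ satisfies $w(f_{\pi,\lambda},f_{\sigma,\mu})=\id$.
\end{thm}

\begin{rmk}
For irreducible $\pi$ the proof gives more: almost every $f_{\pi,\lambda}$
satisfies a relation with \emph{every} interval exchange transformation (see
Theorem~\ref{thm:irred}). Such a map lies in no nonabelian free group of
interval exchange transformations. Indeed, in a nonabelian free group, every
nontrivial element belongs to a pair that satisfies no relation.
\end{rmk}

Here is the argument. Write $f=f_{\pi,\lambda}$ and $g=f_{\sigma,\mu}$, and
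suppose first that $\pi$ is irreducible. By a rigidity theorem of Veech, some
commutator $[g,f^q]$ moves a set of measure less than $1/4$. By unique
ergodicity, its conjugate by a random power of $f$ moves any given point with
probability at most $1/4$. Taking the commutator of two independent copies
turns such a bound $p$ into $3p^2$. After $n$ rounds we have a random
nontrivial word of length $O(8^n)$ that moves any given point with probability
at most $(3/4)^{2^n}$. But translations commute, so the triviality of the
action of a word of length $L$ can be tested on a fixed set of $L^{O(1)}$
points. A union bound gives the relation.

For general permutations, we apply this argument to $gf$ and $g$ on each
irreducible block of $gf$. The point to check is that $g$ preserves these
blocks. This takes a few lines, because $f^{-1}$ and $g$ have no common
discontinuity.

\medskip

Section~\ref{sec:irred} treats the irreducible case and
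Section~\ref{sec:general} the general one. We quote two classical theorems
about a single transformation, stated in the proof of
Proposition~\ref{prop:typical}. Both are also used in~\cite{gouezel}, and no
result of that paper is assumed.

\medskip

\textbf{Origin of the ideas.} The outline is that of~\cite{gouezel}. From
there we take the starting point (Proposition~\ref{prop:typical} and
Lemmas~\ref{lem:support} and~\ref{lem:uniform}), the idea of iterating
commutators, which Gou\"ezel credits to ChatGPT~6 Astra, and the passage to
$gf$ with Lemma~\ref{lem:ac}. Commutators with small translations were already
used in~\cite{dfg}. The step from $p$ to $3p^2$ is the one with which Babai,
Beals and Seress~\cite{bbs} shrink the supports of finite permutations. Kozma
and Thom~\cite{kozma_thom} use random words, nested commutators and a union
bound to construct laws for finite groups.

Three steps differ from~\cite{gouezel}. First, we bound the probability of
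moving each point instead of the measure of the support. This removes the
diophantine condition, along with the need to prove that it is typical and
passes to the blocks. Second, our words are nontrivial by construction, so we
need no facts about centralizers and no choice among several commutators.
Third, we define the blocks from $gf$ and then prove that they are invariant,
whereas~\cite{gouezel} describes the invariant intervals and then proves that
$gf$ is irreducible on them. In our order, Lemma~\ref{lem:invariant} replaces
the whole case analysis of~\cite[Section~3]{gouezel}.

\section{The irreducible case}
\label{sec:irred}

We use two properties of an interval exchange transformation $h$. The name of
the second comes from~\cite{gouezel}.

\begin{definition}
The map $h$ is uniquely ergodic if it preserves no probability measure other
than $\Leb$. It is rigid by translations if, for every $\epsilon>0$, there are
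an integer $q\geq1$ and a real number $t$ with $|t|\leq\epsilon$ such that
$h^qx=x+t$ for all $x$ outside a set of measure at most $\epsilon$.
\end{definition}

\begin{prop}
\label{prop:typical}
If $\pi$ is irreducible and $d\geq2$, then $h=f_{\pi,\lambda}$ has both
properties for almost every $\lambda\in\Delta_\pi$.
\end{prop}

\begin{proof}
Almost sure unique ergodicity is the theorem of Masur~\cite{masur} and
Veech~\cite{veech_gauss}. For rigidity we
use~\cite[Theorem~1.4]{veech_metric}, also reproduced in the introduction
of~\cite{chaika}. It states that, for almost every $\lambda$ and every
$\epsilon\in(0,1)$, there are $q\geq1$ and an interval $J$ such that
$J,hJ,\dotsc,h^{q-1}J$ are disjoint intervals on each of which $h$ is a
translation, and
\[
  q\Leb(J)>1-\epsilon,\qquad \Leb(J\cap h^qJ)>(1-\epsilon)\Leb(J).
\]
Thus $h^q$ translates $J$ by some $t$ with $|t|<\epsilon$. For
$x\in J\cap(J-t)$ and $0\leq j<q$, we have $h^q(h^jx)=h^j(x+t)=h^jx+t$. These
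points $h^jx$ fill a set of measure greater than $(1-\epsilon)^2$.
\end{proof}

The main result of this section assumes nothing about the second map. Put
$b_j=a^{-j}ba^j$ for $j\geq 0$, and let $W_m$ be the set of \emph{nontrivial}
elements of the subgroup $\langle b_0,\dotsc,b_{m-1}\rangle$ of $F_2$.

\begin{thm}
\label{thm:irred}
Let $h$ and $g$ be interval exchange transformations, with $h$ uniquely
ergodic and rigid by translations. Then $w(h,g)=\id$ for some
$w\in\bigcup_m W_m$.
\end{thm}

The following observation keeps all our words nontrivial.

\begin{lem}
\label{lem:words}
If $u,v\in W_m$, then $[u,a^{-m}va^m]\in W_{2m}$.
\end{lem}

\begin{proof}
The $b_j$ form a free family: when a reduced word in the $b_j$ is written out
in $a$ and $b$, no letter $b^{\pm1}$ cancels. Now $u$ and $a^{-m}va^m$ are
nonempty reduced words in the disjoint alphabets $\{b_0,\dotsc,b_{m-1}\}$ and
$\{b_m,\dotsc,b_{2m-1}\}$. Their commutator is therefore reduced as written.
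\end{proof}

Fix $h$ and $g$ as in Theorem~\ref{thm:irred}.

\begin{lem}
\label{lem:support}
For some $q\geq1$, the set $S$ of points moved by $[g,h^q]$ has measure less
than $1/4$.
\end{lem}

\begin{proof}
Given $\epsilon>0$, take $q$ and $|t|\leq\epsilon$ such that $h^qx=x+t$
outside a set $E$ of measure at most $\epsilon$. If $x\notin E\cup g^{-1}E$
and no discontinuity of $g$ is within distance $\epsilon$ of $x$, then
\[
  gh^qx=g(x+t)=gx+t=h^qgx.
\]
So $\Leb(S)\leq 2\epsilon+2k\epsilon$, where $k$ is the number of
discontinuities of $g$. Take $\epsilon$ small.
\end{proof}

Fix such a $q$. The set $S$ is a finite union of intervals. The next lemma is
a standard consequence of unique ergodicity; we include the proof because $h$
is discontinuous.

\begin{lem}
\label{lem:uniform}
There is $N\geq 1$ such that, for every $x\in[0,1)$, at most $N/4$ of the
points $x,hx,\dotsc,h^{N-1}x$ lie in $S$.
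\end{lem}

\begin{proof}
Otherwise, for each $N$, the uniform probability measure $\eta_N$ on some
orbit segment of length $N$ satisfies $\eta_N(S)>1/4$. Let $\eta$ be a weak
limit point of these measures on $[0,1]$.

By unique ergodicity $h$ has no periodic point, and each function
$x\mapsto h^jx-x$ takes finitely many values. Hence, for any $K$, a short
enough interval is visited at most once in any $K$ consecutive steps of an
orbit. It follows that $\eta$ has no atoms. In particular $h$ and $1_S$ are
continuous $\eta$-almost everywhere. We may then pass to the limit in
$\|h_*\eta_N-\eta_N\|\leq 2/N$ and $\eta_N(S)>1/4$. We find that $\eta$ is
invariant, so equal to $\Leb$, and that $\eta(S)\geq1/4$. This contradicts
Lemma~\ref{lem:support}.
\end{proof}

Consider a random bijection $\phi$ of $[0,1)$ that takes finitely many values.
Call it \emph{$p$-small} if $\Prob(\phi x\neq x)\leq p$ for every $x$.
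Conjugation by a fixed bijection preserves this property.

\begin{lem}
\label{lem:square}
If $\phi$ and $\psi$ are independent and $p$-small, then $[\phi,\psi]$ is
$3p^2$-small.
\end{lem}

\begin{proof}
Fix $x$ and consider the three events
\[
  \{\phi x\neq x,\ \psi x\neq x\},\qquad
  \{\phi x\neq x,\ \psi\phi x\neq\phi x\},\qquad
  \{\psi x\neq x,\ \phi\psi x\neq\psi x\}.
\]
Each has probability at most $p^2$: condition on $\phi$ for the first two, and
on $\psi$ for the third. Suppose that none occurs. Then one of the two maps
fixes $x$, say $\psi$ by symmetry. It also fixes $\phi x$, either because
$\phi x=x$ or because the second event fails. Hence
$\psi\phi x=\phi x=\phi\psi x$, and $[\phi,\psi]$ fixes $x$.
\end{proof}

Finally, polynomially many points suffice to recognize a relation.

\begin{lem}
\label{lem:test}
There are constants $C,D$ and, for each $L\geq 1$, a set $X_L\subset[0,1)$
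with at most $CL^D$ elements, with the following property. If $w$ has length
at most $L$ and $w(h,g)$ fixes every point of $X_L$, then $w(h,g)=\id$.
\end{lem}

\begin{proof}
Let $\Sigma$ consist of $0$ and the discontinuities of $g^{\pm1}$ and
$h^{\pm1}$. Let $t_1,\dotsc,t_D$ be the values taken by $gx-x$ and $hx-x$. Set
\[
  X_L=[0,1)\cap\{s+n_1t_1+\dotsb+n_Dt_D :
  s\in\Sigma,\ n_k\in\Z,\ |n_k|\leq L\}.
\]
This set has at most $\#\Sigma\cdot(2L+1)^D$ elements. Apply the letters of
$w$ one after the other to a point $x$. Each step adds some $\pm t_k$. If
$w(h,g)$ is discontinuous at $x$, the resulting path meets $\Sigma$, so
$x\in X_L$. Therefore $w(h,g)$ is a translation on each interval $[z,z')$
between consecutive points of $X_L\cup\{1\}$. If it fixes $z$, it fixes the
whole interval.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irred}]
Take $N$ from Lemma~\ref{lem:uniform} and put $m=N+q$. Let $i$ be uniformly
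distributed in $\{0,\dotsc,N-1\}$. Define random words by
\[
  w_0=a^{-i}[b,a^q]a^i=b_i^{-1}b_{i+q},\qquad
  w_{n+1}=[w_n,\ a^{-2^nm}\,w_n'\,a^{2^nm}],
\]
where $w_n'$ is an independent copy of $w_n$.

We have $w_0\in W_m$, so Lemma~\ref{lem:words} shows that $w_n$ always belongs
to $W_{2^nm}$. Moreover $w_n$ is a product of $2\cdot4^n$ factors $b_j^{\pm1}$
with $j<2^nm$. Its length in $a,b$ is thus at most $L_n=4m\cdot8^n$.

The map $w_0(h,g)$ moves $x$ exactly when $h^ix\in S$. By
Lemma~\ref{lem:uniform}, it is $\frac14$-small. By Lemma~\ref{lem:square} and
induction, $w_n(h,g)$ is $\frac13(3/4)^{2^n}$-small. Summing over the points
of $X_{L_n}$ and using Lemma~\ref{lem:test}, we get
\[
  \Prob\bigl(w_n(h,g)\neq\id\bigr)\leq C\,(4m\cdot 8^n)^D\,(3/4)^{2^n}.
\]
For large $n$ this is less than $1$, and some value of $w_n$ is the required
word.
\end{proof}

\section{The general case}
\label{sec:general}

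Now let $\pi$ and $\sigma$ be arbitrary. Write $f=f_{\pi,\lambda}$,
$g=f_{\sigma,\mu}$ and $h=gf$. Let $A$ be the set of the $d-1$ points that
separate the intervals $f(I_i)$, and $B$ the set of the $e-1$ points that
separate the intervals exchanged by $g$. These are the proper partial sums of
$(\lambda_{\pi^{-1}(1)},\dotsc,\lambda_{\pi^{-1}(d)})$ and of
$(\mu_1,\dotsc,\mu_e)$. So $A\cap B=\emptyset$ outside finitely many
hyperplanes of parameters. The remaining parameters fall into finitely many
open sets, according to how $A$ and $B$ interlace. It is enough to work in one
of these sets, which we call $O$. Put $r=d+e-1$.

\begin{lem}
\label{lem:ac}
On $O$ we have $h=f_{\rho,\nu}$ for a fixed permutation $\rho$ of
$\{1,\dotsc,r\}$. Under the map $(\lambda,\mu)\mapsto\nu\in\Delta_\rho$, null
sets have null preimages.
\end{lem}

\begin{proof}
The set $A\cup B$ cuts $[0,1)$ into intervals $M_1,\dotsc,M_r$, and $h$
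translates $f^{-1}M_k$ onto $gM_k$. The interlacing determines which $f(I_i)$,
and which interval of $g$, contains $M_k$. It therefore determines the order
of the intervals $f^{-1}M_k$ and the order of the intervals $gM_k$. So $\rho$
is fixed, and $\nu$ lists the lengths of the $M_k$ in a fixed order. The map
$(\lambda,\mu)\mapsto\nu$ is affine. It is injective, since $\nu$ determines
$A$ and $B$. Its source and target both have dimension $r-1$, which gives the
last claim.
\end{proof}

Let $0=k_0<\dotsb<k_p=r$ be the integers $k$ for which $\rho$ preserves
$\{1,\dotsc,k\}$, and put $s_i=\nu_1+\dotsb+\nu_{k_i}$. Then
$h[0,s_i)=[0,s_i)$. On each \emph{block} $P_i=[s_{i-1},s_i)$, the map $h$ is
an exchange of $k_i-k_{i-1}$ intervals with an irreducible permutation.

\begin{lem}
\label{lem:invariant}
If $s>0$ and $h[0,s)=[0,s)$, then $g[0,s)=[0,s)$. In particular, $g$ preserves
every block.
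\end{lem}

\begin{proof}
The set $E=f[0,s)=g^{-1}[0,s)$ is a finite union of half-open intervals.
Suppose that one of its components has a left endpoint $y>0$. Since
$A\cap B=\emptyset$, one of the two maps $\phi\in\{f^{-1},g\}$ is a
translation near $y$. As $E=\phi^{-1}[0,s)$ and $y\in E$, we have
$\phi(y-\delta)=\phi(y)-\delta<s$ for small $\delta>0$. Thus $y-\delta\in E$,
contrary to the choice of $y$. So $E$ is a single interval starting at $0$.
Its length is $s$, hence $g^{-1}[0,s)=[0,s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\nu$ is uniformly distributed in $\Delta_\rho$, then the vector of lengths
in a block, normalized to have sum $1$, is uniformly distributed in its own
simplex. (Write $\nu$ as a normalized vector of independent exponential
variables.) So, by Proposition~\ref{prop:typical} and Lemma~\ref{lem:ac}, the
following holds for almost every $(\lambda,\mu)\in O$: on each block made of
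at least two intervals, $h$ is, after rescaling, uniquely ergodic and rigid by
translations. Fix such parameters.

Both $h$ and $g$ preserve each block $P_i$. We claim that some word of
$\bigcup_mW_m$, evaluated at $(h,g)$, is the identity on $P_i$. If $P_i$ is
made of at least two intervals, this is Theorem~\ref{thm:irred}. Otherwise $h$
is the identity on $P_i$, and we take $[b,a]=b_0^{-1}b_1$.

These words can be combined. Suppose that $u(h,g)$ is the identity on
$P_1\cup\dotsb\cup P_i$ and $v(h,g)$ is the identity on $P_{i+1}$, with
$u,v\in W_m$ for a large enough $m$. Then $[u,a^{-m}va^m]$ belongs to $W_{2m}$
by Lemma~\ref{lem:words}. It acts trivially on each of $P_1,\dotsc,P_{i+1}$,
because one of its two entries does. By induction we obtain a nontrivial word
$w$ with $w(gf,g)=\id$ on $[0,1)$.

The substitution $a\mapsto ba$, $b\mapsto b$ is an automorphism of $F_2$.
Hence $w(ba,b)$ is a nontrivial word, and it is a relation between $f$ and
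$g$.
\end{proof}

\end{document}
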